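\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gj}{\mathfrak j}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\fin}{\hfill$\blacksquare$}
\DeclareMathOperator{\ord}{ord}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
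\title{Flattening of non proper holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{AMS Classification} 32H02, 32C25, 32S45.

\parag{Key words} Geometric Flattening -- Algebraic Flattening -- Strongly Quasi-Proper Map -- Strict Transform.

\parag{Abstract}
We give a necessary and sufficient condition for an arbitrary dominant holomorphic map to become flat along a compact set after a proper modification of the target: no obstruction should appear in codimension one on any modification. The criterion holds for both geometric and algebraic flatness. It yields a global flattening theorem which extends the $f$-flattening theorem for strongly quasi-proper maps. Such maps can even be made algebraically flat on a dense open subset of each fiber, though not everywhere. We also characterize the coherent sheaves which have an algebraic $f$-flattening.

\section*{Foreword}

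To flatten a holomorphic map $\pi:M\to N$ is to find a proper modification of $N$ after which the strict transform of $\pi$ is flat. Flatness may be taken in the algebraic sense, or in the geometric sense that the fibers form an analytic family of cycles.

\parag{Proper maps} Both kinds of flattening exist, by theorems of Hironaka \cite{H} and Barlet \cite{B}. Functorial versions in the algebraic and formal categories are due to Rydh \cite{R} and McQuillan \cite{McQ}. McQuillan observes that properness can be replaced there by a purity condition in the spirit of Raynaud and Gruson \cite{RG}, provided that it holds at each step of his algorithm.

\parag{Local blow-ups} Hironaka, Lejeune-Jalabert and Teissier \cite{HLT} flatten any map along a compact subset of a fiber by finitely many sequences of local blow-ups. A geometric version is given by Siebert \cite{Si1}. The centers used are only locally closed, and global centers do not suffice in general; see \cite{BP} for this phenomenon in real analytic geometry.

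\parag{Strongly quasi-proper maps} Global geometric flattenings of non proper maps were studied by Siebert \cite{Si2} and Mathieu \cite{Mt}. Building on Mathieu's work, Barlet and Magn\'usson \cite[Ch.~V, \S7]{BM} prove that a quasi-proper dominant map has an \emph{$f$-flattening}, that is a geometric flattening with quasi-proper strict transform, if and only if it is \emph{strongly quasi-proper} (SQP). This condition means that, over each compact subset of $N$, all irreducible components of all limits of generic fibers meet one compact subset of $M$ \cite[Ch.~V, \S5.2]{BM}.

Their theorem does not decide which other maps have a geometric flattening, and it does not concern algebraic flatness. These two questions are the subject of the present article.

\section*{Introduction}

Let $\pi:M\to N$ be a holomorphic map, with $N$ irreducible of dimension $d$. We treat two problems together. Each attaches to a modification $N'\to N$ an analytic subset $S(N')$ of $M\times_NN'$, the \textbf{bad locus}.
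\begin{itemize}
\item[(Geo)] $M$ is reduced of pure dimension $n+d$ and its irreducible components dominate $N$. The bad locus is the set of points of the strict transform $M'$ where the fiber over $N'$ has dimension $>n$.
\item[(Alg)] $\cF$ is a coherent sheaf on $M$ whose associated components dominate $N$, for instance $\cO_M$ in the previous situation. The bad locus is the set of points where the strict transform $\cF'$ is not flat over $N'$.
\end{itemize}
We call $N'$ a \textbf{flattening along} $L\subset M$ if no point of $S(N')$ lies over $L$, and a \textbf{flattening} if $S(N')=\emptyset$. A flattening may be taken smooth. In (Geo) the fibers, empty ones being allowed, then form an analytic family of cycles.

For an irreducible analytic subset $\Sigma$ of $M\times_NN'$, let $Z(\Sigma)$ be the smallest analytic subset of $N'$ containing its image. Borrowing Gabrielov's term, we call $\Sigma$ \textbf{regular} if the generic rank of $\Sigma\to N'$ is $\dim Z(\Sigma)$.

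Our first theorem assumes no kind of properness.

\begin{main}\label{A}
In (Geo) and in (Alg), the following conditions on a compact subset $L$ of $M$ are equivalent.
\begin{enumerate}[(i)]
\item There is a flattening along $L$.
\item For every smooth modification $N'\to N$, each irreducible component of $S(N')$ having a point over $L$ is mapped into an analytic subset of codimension $\geq2$ of $N'$.
\item For every smooth modification $N'\to N$, each such component is regular.
\end{enumerate}
\end{main}

It implies a global theorem, in which one point of each bad fiber has to be controlled, instead of every component of every fiber.

\begin{main}\label{Bg}
In (Geo) and in (Alg), a flattening exists under the following condition.
\begin{itemize}
\item[\rm(NE)] For each compact $K\subset N$ there is a compact $L\subset M$ such that, for every smooth modification $N'\to N$ and every $y'\in N'$ over $K$, the fiber of $S(N')$ at $y'$ is empty or has a point over $L$.
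\end{itemize}
\end{main}

Conversely (NE) holds trivially above a flattening, so a flattening exists if and only if (NE) holds after some modification. In (Geo), condition (NE) is strictly weaker than the SQP condition (Example 1). For SQP maps we obtain a stronger conclusion than the existence of an $f$-flattening.

\begin{maincor}\label{Cc}
An SQP map satisfies (NE) in (Geo). It has an $f$-flattening whose strict transform is algebraically flat on a dense open subset of every fiber.
\end{maincor}

Algebraic flatness at all points cannot be reached in general (Example 3). The right hypothesis for that bears on embedded components as well. For an arc $\gamma:(\C,0)\to N$ with parameter $t$, let $\cF_\gamma$ be the fiber at $t=0$ of the quotient of $\gamma^*\cF$ by its $t$-power torsion.

\begin{main}\label{D}
In (Alg), the following conditions are equivalent.
\begin{enumerate}[(i)]
\item There is a nowhere dense analytic subset $A$ of $N$ with the following property. For each compact $K\subset N$, some compact $L\subset M$ meets every associated component of $\cF_\gamma$, for all arcs $\gamma$ not contained in $A$ with $\gamma(0)\in K$.
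\item There is a flattening $\tilde N\to N$ such that, over each compact subset of $\tilde N$, all associated components of all fibers of the strict transform $\tilde\cF$ meet one compact subset of $M$.
\end{enumerate}
\end{main}

Theorem \ref{A} is false for non compact $L$ (Example 4). We do not claim that our flattenings are canonical, as the $f$-flattening of \cite{BM} is.

After the preliminaries of Section 1, we prove (ii)$\Rightarrow$(iii) of Theorem \ref{A} in Section 2. For (iii)$\Rightarrow$(i) we use Hironaka's idea of making the fibers decrease by blowing up an ideal of coefficients, whose geometric counterpart is due to Barlet. Without properness this ideal exists only over a small open subset of $N$. Section 3 shows that a global modification can still make it invertible at enough points. Theorem \ref{A} is proved in Section 4 and the global results in Section 5. Section 6 contains the examples.

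\parag{Terminology and Notations}
\begin{itemize}
\item Complex spaces are Hausdorff and countable at infinity. Modifications are proper, with irreducible source, and are called \emph{smooth} when the source is a manifold. A \emph{general} point is a point outside a suitable nowhere dense analytic subset.
\item If $N'\to N$ is an isomorphism outside a nowhere dense analytic set $A$, then $M'$ is the closure in $M\times_NN'$ of the part lying over $N\setminus A$, and $\cF'$ is the pull-back of $\cF$ modulo the sections supported over $A$. We write $\pi'$ for the projection to $N'$ and $U'$ for the preimage of $U\subset N$, and similarly for $N^*$, $N_1$, etc.
\item The \emph{associated components} of a coherent sheaf are the irreducible analytic sets, locally finite in number, whose local branches are the zero sets of the associated primes of the stalks.
\item The fiber of a sheaf $\cG$ at a point $y$ of the base is $\cG(y)=\cG/\mathfrak m_y\cG$. Fibers over $N'$ are regarded as sets or sheaves on $M$.
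\end{itemize}

\section{Preliminaries}

Strict transforms are transitive and satisfy again the hypotheses of (Geo) or (Alg), so $N$ may be replaced by any of its modifications. A non zero germ of a function on a smooth $N'$ is not a zero divisor on $\cF'$. Where $\cF$ is flat, $\cF'$ is its full pull-back. In both problems, for modifications $N''\to N'\to N$,
\begin{equation}\label{mono}
\text{the image } S(N''|N') \text{ of } S(N'') \text{ in } M\times_NN' \text{ is an analytic subset of } S(N').
\end{equation}

The set $Z(\Sigma)$ is irreducible, and the image of any non empty open subset of $\Sigma$ is Zariski dense in it. Regularity means that these images have interior points in $Z(\Sigma)$. If $\Sigma''\subset M\times_NN''$ maps onto $\Sigma'\subset M\times_NN'$, then $Z(\Sigma'')$ maps onto $Z(\Sigma')$. So $\Sigma'$ is regular if $\Sigma''$ is.

We use Frisch's theorem \cite{F}: the set where a coherent sheaf is not flat over a reduced base is analytic, and its image has no interior point. We also use the following fact about a finite module $F$ over a noetherian ring and a non zero divisor $g$ on $F$:
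\begin{equation}\label{ass}
\text{if } \gq\in{\rm Ass}\,F, \text{ the minimal primes of } \gq+(g) \text{ belong to } {\rm Ass}\,(F/gF).
\end{equation}
Indeed, if $F_0$ is the $\gq$-power torsion of $F$, then $F_0/gF_0$ has support $V(\gq+(g))$ and embeds in $F/gF$.

\begin{lemma}\label{rank}
If $N$ is smooth, $\pi$ has generic rank $\leq d-2$ on each irreducible component of $S(N)$.
\end{lemma}

\parag{Proof} In (Geo) the component has dimension $\leq n+d-1$ and its fibers have dimension $\geq n+1$. In (Alg), Frisch's theorem excludes the rank $d$. If the rank is $d-1$, an open subset of the component maps onto a smooth local hypersurface $H=\{g=0\}$. At some point of this subset $\cF/g\cF$ is flat over $H$. As $g$ is not a zero divisor, $\cF$ is flat there, which is absurd.\fin

\medskip
A \textbf{model} of a connected manifold $N$ is a smooth modification $N'\to N$ such that, for each compact $K\subset N$, some line bundle on $N'$ is relatively ample over a neighborhood of $K$. A model of a model is a model.

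\emph{Every non zero coherent ideal on $N$ becomes invertible on a model which is an isomorphism outside its zero set.} Indeed, Hironaka's principalization theorem (see \cite{W}) gives such a smooth modification, which is a finite composition of blow-ups over each relatively compact open set. Over such a set, a combination of exceptional prime divisors is relatively ample. Take the open set so large that the pieces lying near $K$ of each global exceptional prime divisor are joined in it. The combination is then, over a neighborhood of $K$, the restriction of a global divisor.

\section{Regularity of the bad components}

The following proposition gives the implication (ii)$\Rightarrow$(iii) of Theorem \ref{A}.

\begin{prop}\label{reg}
Let $N$ be smooth and let $\Sigma$ be an irreducible component of $S(N)$ which is not regular. There are a smooth modification $N'\to N$ and an irreducible component $\Sigma'$ of $S(N')$, mapping onto $\Sigma$, such that $Z(\Sigma')$ has codimension $\leq1$.
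\end{prop}

The proof uses an algebraic lemma, which will serve again for Theorem \ref{D}.

\begin{lemma}\label{split}
Let $F$ be a finite module over an analytic local ring $B$, let $\gj$ be an ideal, and let $\gp=(s_1,\dots,s_r)$ be a proper ideal. Let $T$ be the $\gj$-power torsion of $F/\gp F$. For $w=(1,w_2,\dots,w_r)\in\C^r$, let $F_w$ be the quotient of $F/\sum_i(s_i-w_is_1)F$ by its $s_1$-power torsion. Assume that, for a Zariski dense set of such $w$, the surjection $F/\gp F\to F_w/s_1F_w$ has kernel $T$.
\begin{enumerate}[(a)]
\item If $T=0$, then $s_1,\dots,s_r$ is a regular sequence on $F$.
\item If $T\neq0$, then $V(\gq+\gp)\subset V(\gj)$ for some $\gq\in{\rm Ass}\,F$.
\end{enumerate}
\end{lemma}

\parag{Proof} We only consider $w$ in the given set. Put $\bar F=(F/\gp F)/T$ and
$$F^m=\{\xi\in F \ /\ \gj^a\xi\subset\gp^mF \text{ for some } a\}.$$
The module $F_w/s_1^mF_w$ is an iterated extension of copies of $\bar F$, so it has no $\gj$-torsion. Hence the image in $F_w$ of $\xi\in F^m$ is divisible by $s_1^m$. Let $\xi(w)\in\bar F$ be the class of the quotient. If $\xi=\sum_{|\alpha|=m}s^\alpha\xi_\alpha$, then $\xi(w)=\sum w^\alpha\bar\xi_\alpha$.

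Choose a finite set $P$ of values of $w$ on which the polynomials of degree $\leq m$ in $w_2,\dots,w_r$ interpolate uniquely. If $\xi=\sum s^\alpha\xi_\alpha$ vanishes on $P$, then all the $\bar\xi_\alpha$ are zero, and so $\xi\in F^{m+1}$. When $T=0$, applying this to $\xi\in\gp^{m+1}F$ shows that the sequence is quasi-regular. This proves (a).

By interpolation, any element of $F^m$ is congruent modulo $\gp^mF$ to an element $\eta$ vanishing on $P$. For large $a$ we have $\gj^a\eta\subset\gp^mF$. Hence $\gj^a\eta\subset F^{m+1}$, and $\eta\in F^{m+1}$. It follows that $F^1=\gp F+F^m$ for all $m\geq1$.

Complete at the maximal ideal $\mathfrak n$ and put $G=\bigcap_m\widehat{F^m}$. By Chevalley's lemma, for each $l$ we have $\widehat{F^m}\subset G+\mathfrak n^l\hat F$ when $m$ is large. Therefore $\widehat{F^1}=\gp\hat F+G$, and $G\neq0$ if $T\neq0$. By the Artin--Rees lemma, $\gj^aG\subset G\cap\gp^m\hat F\subset\gp G$ for suitable $m$ and $a$. So an associated prime $\hat\gq$ of $G$ satisfies $V(\hat\gq+\gp\hat B)\subset V(\gj\hat B)$. The completion of an analytic local domain is a domain, so $\hat\gq=\gq\hat B$ with $\gq\in{\rm Ass}\,F$. This proves (b).\fin

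\parag{Proof of Proposition \ref{reg}} Suppose the conclusion is false. Then $Z=Z(\Sigma)$ has codimension $r\geq2$. Let $N_1$ be a resolution of the blow-up of $Z$ which leaves its smooth part unchanged, and let $E\subset N_1$ be the exceptional prime divisor dominating $Z$. At a general point $x\in\Sigma$, with $z=\pi(x)$, the following properties hold.
\begin{itemize}
\item Near $x$, the set $S(N)=\Sigma$ is smooth and $\pi$ has constant rank on it. Moreover $Z$ is smooth at $z$. As $\Sigma$ is not regular, some non zero $t\in\cO_{Z,z}$ vanishes on the image of the germ $(\Sigma,x)$.
\item Every branch at $x$ of $\pi^{-1}(Z)$, of $M$, or of an associated component of $\cF$, contains $(\Sigma,x)$. To see this, normalize these sets and avoid the images of the components of the preimage of $\Sigma$ which have dimension $<\dim\Sigma$.
\item $\{x\}\times E_z\not\subset S(N_1)$. Indeed, we may avoid the images of the components of $S(N_1)$ which do not map onto $\Sigma$. The others lie over an analytic set of codimension $\geq2$ in $N_1$, which does not contain the general fiber of $E\to Z$.
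\end{itemize}

\emph{First step. There is a branch $W$ at $x$, of $M$ in (Geo) and of an associated component in (Alg), with $W\cap\pi^{-1}(Z)=\Sigma$ near $x$.}

Suppose that this fails in (Geo). Then every branch of $\pi^{-1}(Z)$ strictly contains $\Sigma$. It is not contained in $S(N)$, so it has dimension $\leq n+d-r$. Over a neighborhood of $x$, the part of $M\times_NN_1$ lying over $E$ thus has dimension $<n+d$. But $M\times_NN_1$ is locally defined by $r-1$ equations in $M\times\mathbb P_{r-1}$. Hence it coincides there with the strict transform, and $\{x\}\times E_z\subset S(N_1)$, a contradiction.

In (Alg) we apply Lemma \ref{split} to $F=\cF_x$, the ideal $\gj$ of $\Sigma$, and coordinates $s_1,\dots,s_r$ defining $Z$. For general $w\in E_z$ the sheaf $\cF_1$ is flat at $(x,w)$. Its restriction over the submanifold $\{s_i/s_1=w_i\}$ of $N_1$ is then flat, so its stalk is $F_w$. Hence $F_w/s_1F_w$ is flat over $Z$. It has no $t$-torsion, and so no $\gj$-torsion. Since $F/\gp F\to F_w/s_1F_w$ is an isomorphism outside $\Sigma$, its kernel is $T$. If $T=0$, then $F/\gp F$ is flat over $Z$ and $s$ is regular on $F$, so $F$ is flat, which is false. Part (b) of the lemma now gives $W$.

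\smallskip
\emph{Second step.} A smooth open piece of the normalized blow-up of $\Sigma$ in $W$ provides a map $f:X\to W$ of generic rank $\dim W$ and a connected smooth hypersurface $D\subset X$, mapped into $\Sigma$ with generic rank $\dim\Sigma$. We follow Zariski's procedure of blowing up the successive centers of $D$.

Start from $N_0=N$ and $f_0=\pi\circ f$. Given $f_i:X\to N_i$, let $Z_i$ be the Zariski closure of $f_i(D)$. If $Z_i$ has codimension $\geq2$, blow it up and resolve as above, obtaining $N_{i+1}$. After shrinking $X$ around a general point of $D$, the map $f_i$ lifts to $f_{i+1}$. The Jacobian of the blow-up vanishes on $f_{i+1}(D)$. So the order along $D$ of the ideal of $d\times d$ minors of $df_i$, which is finite, strictly decreases. The process therefore stops with a hypersurface $Z_i$, and $Z_i$ maps onto $Z$.

Let $W_i$ be the strict transform of $W$. Let $H$ be an irreducible component of $W_i\cap\pi_i^{-1}(Z_i)$ containing $(f,f_i)(D)$. It is a hypersurface of $W_i$ lying over $\Sigma$. So $t$ vanishes on $H$, whereas it vanishes on no open subset of $Z_i$.

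In (Geo) it follows that $\pi_i$ has rank $\leq d-2$ on $H$, whose fibers thus have dimension $>n$. In (Alg), $H$ is associated to the restriction of $\cF_i$ over $Z_i$, by \eqref{ass}. So $t$ is a zero divisor on this restriction along $H$, which excludes flatness. In both cases $H\subset S(N_i)$. An irreducible component $\Sigma'$ of $S(N_i)$ containing $H$ maps onto $\Sigma$ and satisfies $Z(\Sigma')\supset Z_i$. This contradicts our supposition.\fin

\section{Principalization of a locally defined ideal}

In this section $N$ is smooth and $Z\neq N$ is an irreducible analytic subset, with ideal $\gp$. The \emph{generic length} of a coherent sheaf $\cG$ supported on $Z$ is the sum of the generic ranks of the $\cO_Z$-modules $\gp^j\cG/\gp^{j+1}\cG$. It is finite and additive.

\begin{prop}\label{princ}
Let $\tau:N^*\to N$ be a model, $U$ an open neighborhood of a smooth point of $Z$, and $\cI$ a coherent ideal on $U^*$ whose zero set lies over $Z$. After shrinking $U$ around this point, there is a model $N_1\to N^*$, which is an isomorphism outside the preimage of $Z$, with the following property. For every irreducible analytic subset $Z_1\subset N_1$ mapping onto $Z$, the ideal $\cI\cO_{N_1}$ is invertible at the points of a dense open subset of $Z_1\cap U_1$.
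\end{prop}

We shall approximate $\cI$ by an ideal having finitely many conjugates along $Z$, and blow up their product. The next lemma makes this product coherent on the whole of $N^*$.

\begin{lemma}\label{thick}
Let $T\to Z$ be a finite map from a reduced space whose components dominate $Z$, and let $m\geq1$. There are a complex space $X$, finite over $N$ and lying over $Z$, and an $N$-morphism $T\to X$ with the following property. Near a general point of $Z$, the space $X$ is a disjoint union of copies of the subspace $V(\gp^m)$, one for each sheet of $T$.
\end{lemma}

\parag{Proof} The $m$-th power of the ideal of the graph defines a subspace of $N\times T$ which is finite over $N$. Let $\cE_0$ be the direct image of its structure sheaf, and put
$$\cE_{j+1}=\ker\big(d:\cE_j\to\Omega_{\cE_j/\cO_N}\big).$$
These are coherent subalgebras of $\cE_0$ containing all its local idempotents. Their generic lengths become constant. So for large $j$ the algebra $\cE=\cE_j$ has $d=0$, hence $\Omega_{\cE/\cO_N}=0$, at a general point $z\in Z$. We may assume that $Z$ is smooth and $T$ unramified at $z$.

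The stalk $\cE_z$ has one local factor for each sheet. Being finite and unramified over $\cO_{N,z}$, this factor is a quotient of $\cO_{N,z}$. It is thus the image of $\cO_{N,z}$ in the corresponding factor of $\cE_{0,z}$. In coordinates $(s,v)$ with $Z=\{s=0\}$, that factor is $\C\{s,v,v'\}/(s,v-v')^m$, and the image is $\cO_{N,z}/\gp^m$. We take $X={\rm Specan}\,\cE$.\fin

\parag{Proof of Proposition \ref{princ}} Shrink $U$ so that $Z\cap U$ is a connected manifold and so that, for some line bundle $\cL$ on $N^*$, the sheaves $\cL$ and $\cI\cL$ are generated over $U$ by $\gb=\tau_*\cL$ and $\gc=\tau_*(\cI\cL)$. A high power of a relatively ample bundle has this property.

\smallskip
\emph{First step.} Consider the prime divisors $E$, on smooth modifications of $N^*$, whose image in $N$ is $Z$. Call \emph{piece} an irreducible component $e$ of the part of such an $E$ lying over $U$. A piece maps onto $Z\cap U$. Let $\gc_e\subset\gb|_U$ be the coherent sheaf of sections which, as sections of the pull-back of $\cL$, vanish to order at least $\ord_e\cI$ along $e$. It contains $\gc$.

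The sheaf $\gb/\gc$ is supported on $Z\cap U$. Choose pieces $e_1,\dots,e_q$ for which $\gd=\bigcap_i\gc_{e_i}$ makes the generic length of $\gd/\gc$ minimal. For any piece $e$ we then have $\gd\subset\gc_e$ at general points of $Z\cap U$. Define the ideal $\cJ$ on $U^*$ by letting $\cJ\cL$ be generated by $\gd$. We get
\begin{equation}\label{ord}
\cI\subset\cJ\qquad\text{and}\qquad \ord_e\cI=\ord_e\cJ\quad\text{for every piece } e.
\end{equation}

\emph{Second step.} Let $E_i\subset N^i$ be the divisor containing $e_i$. By embedded resolution we may assume it is smooth. Put $a_i=\ord_{e_i}\cI$ and take $m>\max a_i$. Let $E_i\to T_i\to Z$ be the Stein factorization, and let $\delta_i$ be the degree of $T_i$. Form the fiber product over $Z$ of $\delta_i$ copies of each $T_i$, and let $T$ be the union of its components which dominate $Z$.

Let $V\subset N$ be a small neighborhood of a general point of $Z$. Over $V$, a sheet $\sigma$ of $T$ selects a non empty set of sheets of each $T_i$, and all choices occur. Let $E_{i,\sigma}\subset E_i$ be the preimage of the selected sheets. Let $\gd_\sigma\subset\gb|_V$ consist of the sections vanishing to order at least $a_i$ along $E_{i,\sigma}$ for all $i$. It contains $\gp^m\gb$. When $V\subset U$, write $\cJ_\sigma\cL$ for the sheaf it generates. Then $\cJ$ is one of the $\cJ_\sigma$ over $V$.

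Take $X$ and its algebra $\cE$ as in Lemma \ref{thick}. Consider the pairs $(\varepsilon,\theta)\in E_i\times_ZT$ such that the image of $\varepsilon$ in $T_i$ is one of the $\delta_i$ corresponding coordinates of $\theta$. They form an analytic set. Its image $H_i$ in $N^i\times_NX$ is analytic, and equals $\coprod_\sigma E_{i,\sigma}$ over $V$.

Let $\mathcal D\subset\gb\otimes\cE$ consist of the sections whose pull-back to $N^i\times_NX$ lies in $I_{H_i}^{a_i}\cL$ for all $i$. By Grauert's direct image theorem, $\mathcal D$ is coherent on all of $N$. Over $V$ it is $\bigoplus_\sigma\gd_\sigma/\gp^m\gb$. The cokernel of
$$\tau^*\mathcal D\longrightarrow\cL\otimes\tau^*\cE$$
is therefore coherent on $N^*$, supported over $Z$, and equal to $\bigoplus_\sigma\cL/\cJ_\sigma\cL$ over $V\subset U$. Its $0$-th Fitting ideal is $\prod_\sigma\cJ_\sigma$ there.

Let $N_1\to N^*$ be a model principalizing this Fitting ideal. A factor of an invertible ideal is invertible, so $\cJ\cO_{N_1}$ is invertible over the general points of $Z\cap U$.

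\smallskip
\emph{Third step.} Near these points write $\cI\cO_{N_1}=\cI'\cdot\cJ\cO_{N_1}$. Each irreducible component of $Z_1\cap U_1$ maps onto $Z\cap U$, so $\cI'$ is defined at its general points. If $\cI'$ vanished on an open subset of such a component, blowing up $Z_1$ and resolving would give a piece $e$ with $\ord_e\cI>\ord_e\cJ$. This contradicts \eqref{ord}.\fin

\section{Flattening along a compact set}

\subsection{The local step}

For $y'\in N'$, let $\Phi(y')$ be the structure sheaf of the reduced fiber of $M'$ in (Geo), and the fiber $\cF'(y')$ in (Alg). If $y''\in N''$ lies over $y'$, then $\Phi(y'')$ is a quotient of $\Phi(y')$. The next lemma adapts the local step of \cite{HLT,H} and of \cite{B}.

\begin{lemma}\label{step}
Let $N$ be smooth, $N^*\to N$ a model, $\Sigma$ a regular irreducible component of $S(N^*|N)$, and $O\subset M$ an open set meeting $\Sigma$. Put $Z=Z(\Sigma)$. There are a point $x\in\Sigma\cap O$ such that $Z$ is smooth at $z=\pi(x)$, a neighborhood $U$ of $z$, and a coherent ideal $\cI$ on $U^*$ with zero set over $Z$, having the following property.

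If $N_1\to N^*$ is a smooth modification and $\cI\cO_{N_1}$ is invertible at a point $y_1$ lying over $y\in Z\cap U$, then $\Phi(y)\to\Phi(y_1)$ is not injective on $O$.
\end{lemma}

\parag{Proof} Shrinking $O$, we assume that $S(N^*|N)\cap O=\Sigma\cap O$ and that this set is smooth and submersive over the smooth part of $Z$. We always take $U$ connected, and $Z\cap U$ smooth and connected.

In each problem we shall choose a polydisc $D$ with coordinates $u$, a coherent sheaf $\cG=\cO^p/\cR$ on $U\times D$, and a set $\Delta$ of monomials $u^\alpha\epsilon_j$, where $(\epsilon_j)$ is the basis of $\cO^p$. A section is \emph{reduced} if its expansion in $u$ involves only monomials of $\Delta$. We shall also have a continuous projection $\rho$ onto the reduced sections, which is linear over the base, commutes with base change, and is the identity modulo $\cR$.

Write $\cO^p/\cR^*$ and $\cO^p/\cR_1$ for the strict transforms of $\cG$, and $\cR[y]$ for the image of $\cR$ in $\cO_D^p$ at $y$. Let $\cI$ be the ideal generated by the coefficients of the reduced sections of $\cR^*$ on the sets $V\times D$, with $V\subset U^*$ open.

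This ideal is coherent. Indeed, for Stein open sets $V'\subset V$, the $\cO(V')$-linear combinations of sections of $\cR^*$ on $V\times D$ are dense among its sections on $V'\times D$. Applying $\rho$ and the closedness of ideals, we see that $\cI|_V$ is generated by functions defined on $V$.

We shall check two properties.
\begin{itemize}
\item[$(\alpha)$] For $y\in Z\cap U$, the sheaf $\cR[y]$ has no non zero reduced section on $D$.
\item[$(\beta)$] The zero set of $\cI$ lies over $Z$.
\end{itemize}
Suppose they hold. Near $y_1$ the ideal $\cI\cO_{N_1}$ is generated by a coefficient $g$ of a reduced section $h$ of $\cR^*$. As $g$ is not a zero divisor on the strict transform $\cG_1$, the quotient $h/g$ is a reduced section of $\cR_1$. Its value at $y_1$ is not zero. By $(\alpha)$,
\begin{equation}\label{drop}
\cG(y)\to\cG_1(y_1)\quad\text{is not injective.}
\end{equation}

\emph{The problem (Geo).} Choose $x$ so that the local fiber dimension $k>n$ of $\pi$ is constant on $\Sigma$ near $x$. There are a neighborhood $W\subset O$ of $x$ and a finite map $(\pi,u):W\to U\times D$, with $D\subset\C^k$ and $Z\cap U\subset\pi(\Sigma\cap W)$. Let $Y$ be its image. Take $\cG=\cO_Y$, let $\Delta$ consist of all monomials, and let $\rho$ be the identity.

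The strict transform of $Y$ is the image of that of $W$. It contains $\{y'\}\times D$ exactly when the fiber of $M'$ at $y'$ has dimension $k$ in $W$. This gives $(\alpha)$ and $(\beta)$. Moreover \eqref{drop} says that the fiber dimension in $W$ drops from $y$ to $y_1$.

\smallskip
\emph{The problem (Alg).} By Frisch's theorem we may choose $x$ so that the restriction of $\cF$ over $Z$ is flat near $x$. Embed a small neighborhood of $x$ in $O$ into $U\times D$, with $x=(z,0)$, and take $\cG=\cF$. Then \eqref{drop} is the required conclusion.

We recall the Grauert--Hironaka division. Give the $u_i$ and the $\epsilon_j$ positive weights which are linearly independent over $\mathbb Q$. The initial monomial of a germ is its monomial of least weight. Let $\Delta$ be the set of monomials which are not initial for any germ of $\cR[z]$ at $0$. Choose finitely many $g_l\in\cR_x$ such that $g_l(z,\cdot)$ has initial monomial $m_l$, with coefficient $1$, and such that every monomial outside $\Delta$ is some $u^\beta m_l$. Fix one such expression for each of them. Let $\Theta_y$ fix the monomials of $\Delta$ and send $u^\beta m_l$ to $u^\beta g_l(y,\cdot)$.

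Use the $\ell^1$ norm for which a monomial of weight $\lambda$ has norm $c^\lambda$. If $c_0$, and then $U$, are small enough, we have $\|\Theta_y-1\|\leq1/2$ for $y\in U$ and $c_0/2\leq c\leq c_0$. On the polydisc $D$ corresponding to $c_0$, we let $\rho$ be $\Theta_y^{-1}$ followed by the projection onto $\Delta$.

Let $P$ be $Z\cap U$ or $U^*$. Let $\cR_P$ be the image of $\cR$ in the first case and $\cR^*$ in the second, and let $\cI_P$ be its ideal of coefficients, defined as above. A reduced section of $\cR_P[b]$ lifts to $\cR_P$ by Cartan's Theorem B, and $\rho$ makes the lift reduced. So $\cI_P$ vanishes at $b$ exactly when $\cR_P[b]$ has no non zero reduced section.

\parag{Claim} If $\cI_P$ vanishes at $b$ and $\cO^p/\cR_P$ is flat along $\{b\}\times D$, then $\cI_P=0$.

\smallskip
Flatness gives $\cR_P\cap\mathfrak m_b^l\cO^p=\mathfrak m_b^l\cR_P$ for all $l$. Expand a reduced section of $\cR_P$ in coordinates of $P$ centered at $b$. Its coefficients of lowest order are reduced sections of $\cR_P[b]$, hence zero. So $\cI_P$ is zero near $b$, and therefore on the connected manifold $P$. The claim is proved.

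For $P=Z\cap U$ and $b=z$, the claim gives $(\alpha)$. Suppose that $(\beta)$ fails. Since $\cF^*$ is flat over $O$ outside the preimage of $Z$, the claim gives $\cI=0$. For each coordinate polydisc $V\subset U^*$, the sections of $\cF^*$ on $V\times D$ are then identified with the reduced sections. On these, the coordinates of $V$ centered at any point form a regular sequence. By Theorems A and B of Cartan, the corresponding Koszul complex of $\cF^*$ has no higher homology. So $\cF^*$ is flat on $U^*\times D$, which contradicts $x\in S(N^*|N)$.\fin

\subsection{Proof of the main theorem}

\begin{prop}\label{flat}
Let $N$ be smooth, and let $A\subset N$ be an analytic subset, possibly $N$ itself, containing $\pi(S(N))$. If condition (iii) of Theorem \ref{A} holds, some model which is an isomorphism outside $A$ is a flattening along $L$.
\end{prop}

\parag{Proof} All models in this proof are isomorphisms outside $A$. Call a model $N^*$ of $N'$ \emph{stable} if each irreducible component of $S(N^*|N')$ having a point over $L$ is contained in $S(N''|N')$ for every model $N''$ of $N^*$. Stable models exist. Indeed, these components are finite in number. List their numbers by decreasing dimension; by \eqref{mono}, any $N^*$ for which this list is lexicographically minimal is stable.

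Suppose that no model is a flattening along $L$. Put $N_0=N$. Take a stable model $N_0^*$ and a component $\Sigma_0$ of $S(N_0^*|N_0)$ meeting $L$. Fix a relatively compact open set $O\subset M$ and a compact set $K_0\subset\Sigma_0\cap O$ with non empty interior in $\Sigma_0$.

Assume given a model $N_i$, a stable model $N_i^*$ of it, a component $\Sigma_i$ of $S(N_i^*|N_i)$ mapping onto $\Sigma_0$, and a compact set $K_i\subset\Sigma_i$ lying over $O$, with non empty interior. The set $\Sigma_i$ is the image of a component of $S(N_i^*)$ having a point over $L$, so it is regular. The set $Z_i=Z(\Sigma_i)$ lies over $A$, and $Z_i\neq N_i$ by Lemma \ref{rank}.

Apply Lemma \ref{step} over $N_i$, with an open set $O_i$ lying over $O$ such that $\emptyset\neq O_i\cap\Sigma_i\subset K_i$. Proposition \ref{princ}, applied to the resulting $U$ and $\cI$, gives a model $N_{i+1}\to N_i^*$. Choose a stable model $N_{i+1}^*$ of $N_{i+1}$. Since $N_i^*$ is stable, some component $\Sigma_{i+1}$ of $S(N_{i+1}^*|N_{i+1})$ maps onto $\Sigma_i$. It is again regular, and $Z_{i+1}$ maps onto $Z_i$.

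The preimage of $O_i\cap\pi_i^{-1}(U)$ in $\Sigma_{i+1}$ is open and non empty, so its image has interior points in $Z_{i+1}$. Hence it contains a compact set $K_{i+1}$, with non empty interior, on whose image $\cI\cO_{N_{i+1}}$ is invertible. This completes the induction.

The inverse limit of the non empty compact sets $K_i$ is not empty. A point of it gives points $y_i\in N_i$, lying over one another, such that none of the surjections
$$\Phi(y_0)\to\Phi(y_1)\to\Phi(y_2)\to\cdots$$
is injective on $O$. But an increasing sequence of coherent subsheaves of $\Phi(y_0)$ is stationary on the compact set $\bar O$. This is a contradiction.\fin

\parag{Proof of Theorem \ref{A}} Let $N_1$ be a flattening along $L$, and let $O=M\setminus S(N_1|N)$, an open neighborhood of $L$. For a smooth modification $N'$, the meromorphic map $N'\dashrightarrow N_1$ is holomorphic outside an analytic set $A'$ of codimension $\geq2$. By \eqref{mono}, applied to its graph, the points of $S(N')$ lying over $O$ are mapped into $A'$. A component having a point over $L$ has a non empty open subset over $O$, so it is mapped into $A'$. Thus (i) implies (ii).

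Proposition \ref{reg} shows that (ii) implies (iii). Proposition \ref{flat}, applied to a resolution of $N$, shows that (iii) implies (i).\fin

\section{Global flattening}

We use Kuhlmann's theorem (see \cite[Ch.~I, \S2]{BM}): a holomorphic map between reduced complex spaces has an analytic image if it is semi-proper, that is, if its image agrees locally on the target with the image of a compact set.

\parag{Proof of Theorem \ref{Bg}} By (NE), the map $S(N')\to N'$ is semi-proper for every smooth modification $N'$. Its image is analytic, and has codimension $\geq2$ by Lemma \ref{rank}. So the conditions of Theorem \ref{A} hold for every compact set.

Let $(K_j)_{j\geq1}$ be an exhaustion of $N$ by compact sets, with $L_j$ given by (NE). Let $N_0$ be a resolution of $N$. Proposition \ref{flat} gives successively models $N_{j+1}\to N_j$ which are flattenings along $L_{j+1}$ and isomorphisms outside $A_j=\pi_j(S(N_j))$. By (NE), the set $A_j$ has no point over $K_j$. So the sequence is stationary over each compact subset of $N$. Its limit is proper over $N_0$, is an isomorphism outside $A_0$, and has an empty bad locus.\fin

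\parag{Proof of Corollary \ref{Cc}} Let $L$ be a compact set meeting all components of all limits of generic fibers over the compact set $K$. Let $C$ be an irreducible component of the fiber of $M'$ at a point $y'$ over $K$, and take $x\in C$ on no other component. The point $(x,y')$ is a limit of points of generic fibers. By the SQP property, a subsequence of these fibers converges to a cycle. Its support contains $x$ and lies in the fiber at $y'$. A component of this cycle through $x$ is contained in $C$, so $C$ meets $L$.

Thus (NE) holds and all strict transforms are quasi-proper. By Theorem \ref{Bg} we may now assume that $N$ is smooth and $\pi$ equidimensional.

Take $\cF=\cO_M$ and $\Phi(y')=\cF'(y')$. Redefine $S(N')$ as the union of the components of fibers which are contained in the non flat locus. It is the analytic set where the non flat locus has fiber dimension $n$. It satisfies \eqref{mono} and (NE). Both $S(N')$ and its irreducible components are unions of components of fibers, so they are semi-proper over $N'$. Their images are analytic, and nowhere dense by Frisch's theorem. In particular these components are regular. The only other property of $S$ needed in the proofs of Proposition \ref{flat} and Theorem \ref{Bg} is Lemma \ref{step}, which we now verify.

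Take a finite map $(\pi,u):W\to U\times D$ around a point $x\in\Sigma$, with $W\subset O$ and $D\subset\C^n$. Let $\cG$ be the direct image of $\cO_W$. The set $\Sigma\cap W$ maps onto $(Z\cap U)\times D$. After moving $x$ and shrinking, we may assume that $\cG=\cO^p/\cR$ and that its restriction over $Z$ is free of rank $p$. Let $\Delta$ consist of all monomials. Then $(\alpha)$ holds.

At a zero $b$ of $\cI$ we have $\cG^*(b)=\cO_D^p$. If $\cG^*$ were flat at a point of $\{b\}\times D$, then $\cR^*$ would be zero near this point, hence everywhere, contrary to $x\in S(N^*|N)$. So the non flat locus contains a component of the fiber at $b$ which meets $W$. Hence $b$ lies over $Z$, and $(\beta)$ holds.

We obtain a modification for which no component of a fiber lies in the non flat locus, as required.\fin

\parag{Proof of Theorem \ref{D}} Let $\tilde N$ be a flattening which is an isomorphism outside a nowhere dense analytic set $A$. An arc $\gamma\not\subset A$ lifts to an arc $\tilde\gamma$, and $\cF_\gamma=\tilde\cF(\tilde\gamma(0))$. Every point of $\tilde N$ is obtained in this way. So (ii) implies (i). For the converse, as $A$ may be enlarged, it suffices to produce a flattening.

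We check (NE), with the compact sets given by (i). Condition (i) passes to smooth modifications, with the preimages of these compact sets. So let $N$ be smooth, let $y\in K$, and suppose that $S_y=S(N)\cap\pi^{-1}(y)$ contains a point $x$ but does not meet $L$. Then no sheaf $\cF_\gamma$ with $\gamma(0)=y$ and $\gamma\not\subset A$ has an associated component contained in $S_y$.

Apply Lemma \ref{split} to $F=\cF_x$, the ideal $\gj$ of $S_y$, and coordinates $s_1,\dots,s_d$ centered at $y$. For general $w$, the module $F_w/s_1F_w$ is the stalk of $\cF_\gamma$, where $\gamma(t)=tw$ is not contained in $A$. It has no $\gj$-torsion and agrees with $\cF(y)$ outside $S_y$, so the hypothesis of the lemma holds. As $F$ is not flat, we are in case (b). We get a branch $W$ of an associated component with $W\cap\pi^{-1}(y)\subset S_y$, and an injection $\cO_W\to\cF$ near $x$.

Since $W$ dominates $N$, the cokernel of this injection is flat at general points of $W$. Choose an arc $\delta$ in $W$ with $\delta(0)=x$ such that, for $t\neq0$, the point $\delta(t)$ is one of these and does not lie over $A$. Put $\gamma=\pi\circ\delta$. The image of $\gamma^*\cO_W$ in the quotient of $\gamma^*\cF$ by its $t$-power torsion is non zero at $(\delta(t),t)$, hence at $(x,0)$. So this quotient has an associated prime whose zero set lies over $W$. By \eqref{ass}, the sheaf $\cF_\gamma$ has an associated component contained in $S_y$, a contradiction. Theorem \ref{Bg} now applies.\fin

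\section{Examples}

\parag{Example 1} \emph{Condition (NE) is strictly weaker than the SQP condition.} Let $P$ be a connected manifold and $M\subset N\times P$ a reduced hypersurface whose components dominate $N$. It need not be quasi-proper over $N$. On any modification, a fiber of dimension $>n$ is the whole of $P$. So (NE) holds in (Geo) with $L=M\cap(K\times\{p\})$, for any $p\in P$. This includes the family $ax^2+bx=a^2y^2$ over the $(a,b)$-plane, which is not SQP \cite[Ch.~V, \S4]{BM}.\hfill$\square$

\parag{Example 2} \emph{Condition (ii) of Theorem \ref{A} cannot be tested on $N$ alone.} Consider the map of Osgood type
$$\pi:\C^3\to\C^3,\qquad \pi(u,t,v)=(u,\ ut,\ ue^t+u^2v).$$
The bad locus $\{u=0\}$ is mapped to the origin. After blowing up the origin, $\pi$ becomes $(u,t,e^t+uv)$. The bad locus is now mapped onto the graph of the exponential, which is Zariski dense in the exceptional plane. So there is no flattening along any point of $\{u=0\}$.\hfill$\square$

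\parag{Example 3} \emph{An SQP map need not have an algebraic flattening.} Put $N=\C^3$ and $\varphi(t)=(e^t,e^{\sqrt2\,t},0)$. Let $M\subset N\times\C^4$ be the image of the finite map
$$N\times\C\ni(y,v)\longmapsto\big(y,\ v^2,\ v(y-\varphi(v^2))\big).$$
The fibers of $\pi:M\to N$ are irreducible curves through $0\in\C^4$. So $\pi$ is quasi-proper and equidimensional, hence SQP.

With $t=v^2$, the direct image of $\cO_M$ on $N\times\C_t$ is $\cO\oplus I_C$, where $C$ is the graph of $\varphi$. Along $C$ we have
$${\rm Tor}_1^{\cO_N}(I_C,\C)={\rm Tor}_2^{\cO_N}(\cO_C,\C)\neq0.$$
The non flat locus is thus an irreducible curve with image $\varphi(\C)$. The closure of this image contains the torus $\{|y_1|=|y_2|=1,\ y_3=0\}$, so it lies in no analytic curve. By Theorem \ref{A}, there is no algebraic flattening along any point of the non flat locus.\hfill$\square$

\parag{Example 4} \emph{Theorem \ref{A} fails for $L=M$.} Start from $N_0=N=\C^2$ and $p_0=0$. Let $N_{j+1}$ be the blow-up of $p_j$, and let $p_{j+1}$ be the point over $p_j$ on the strict transform of the first axis. Let $M$ be the increasing union of the surfaces $N_j\setminus\{p_j\}$.

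By Lemma \ref{rank}, every bad component on every smooth modification is mapped to a point, so (ii) and (iii) hold for all of them. But $M$ contains infinitely many exceptional curves. On a smooth flattening they would give infinitely many distinct curves in the compact fiber over the origin, which is impossible.\hfill$\square$

\end{document}
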